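# Optimal edge separators for graphs excluding a minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $n$-vertex $K_t$-minor-free graph of maximum degree $\Delta\ge2$ has cutwidth, and hence weighted balanced edge separators, of size $O\big(t\sqrt{\Delta n\log\min(\Delta,t)}\big)$. Thus the factor $t^2(\log t)^{1/4}$ in the edge separator theorem of Joret, Lochet and Seweryn can be replaced by $t\sqrt{\log t}$. This is best possible.

## 1. Introduction

Graphs are finite and simple. A *balanced edge separator* of an $n$-vertex graph is a set of edges whose deletion leaves components with at most $n/2$ vertices. For maximum degree $\Delta$, planar graphs have such separators of size $O(\sqrt{\Delta n})$ [3], and graphs of genus $g\ge1$ have them of size $O(\sqrt{g\Delta n})$ [15].

### Previous bounds

The following bounds are known for $K_t$-minor-free graphs.

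* Joret, Lochet and Seweryn [5] proved the bound $O(t^2(\log t)^{1/4}\sqrt{\Delta n})$, which also holds for weighted separators and for the treewidth of the line graph. They noted that it is optimal up to the dependence on $t$.
* Lin [10] and Conroy, Le and Spalding-Jamieson [2] recently proved the Alon–Seymour–Thomas conjecture that vertex separators of size $O(t\sqrt n)$ exist. This gives edge separators of size $O(t\Delta\sqrt n)$, which loses a factor $\sqrt\Delta$.
* The separator theorem of Davies, Rzążewski, Spalding-Jamieson and Walczak for induced-minor-free graphs (see [8]) can be applied to the line graph. With balance measured in edges, it gives $O(t\log t\sqrt{\Delta|E(G)|})=O(t^{3/2}(\log t)^{5/4}\sqrt{\Delta n})$.

### New results

The *density* of a graph $H$ is $|E(H)|/|V(H)|$. Let $\nabla(G)$ be the largest density of a minor of $G$. The *cutwidth* $\operatorname{cw}(G)$ is the minimum, over vertex orderings, of the largest number of edges leaving an initial segment.

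**Theorem 1.** There is an absolute constant $C$ such that every $n$-vertex $d$-degenerate graph $G$ (with $d\ge1$) of maximum degree at most $\Delta$ satisfies the following.

(a) $\operatorname{cw}(G)\le C\,\nabla(G)\sqrt{\Delta n}$.

(b) If $G$ is $K_t$-minor-free, then $\operatorname{cw}(G)\le C\,t\sqrt{\Delta n\log(d+1)}$.

**Corollary 2.** Let $t\ge3$ and $\Delta\ge2$. Let $G$ be an $n$-vertex $K_t$-minor-free graph of maximum degree at most $\Delta$, and put
$$s=t\sqrt{\Delta n\log\min(\Delta,t)}.$$
For every $w:V(G)\to[0,\frac12]$ of total weight $1$, one can delete $O(s)$ edges so that every component has weight at most $\frac12$. The line graph of $G$ has pathwidth $O(s)$.

Conversely, for all sufficiently large $\Delta$ and all $t\ge\Delta$, there is such a graph in which every balanced edge separator has size $\Omega(s)$.

In particular, the best function $f$ in a bound of the form $f(t)\sqrt{\Delta n}$ is $f(t)=\Theta(t\sqrt{\log t})$. Theorem 1(a) also contains the genus bound, since there $\nabla(G)=O(\sqrt g)$. Our lower-bound examples have $n$ polynomial in $t$. We do not claim that the logarithm is necessary when $n\to\infty$ with $t$ fixed.

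Theorem 1 comes from a statement about expanders. Write $\partial X$ for the number of edges leaving $X$, and let $\phi(G)=\min\{\partial X/|X|:1\le|X|\le n/2\}$.

**Theorem 3.** Let $G$ be as in Theorem 1, with at least one edge. Then

(a) $\nabla(G)=\Omega\big(\phi(G)\sqrt{n/\Delta}\big)$;

(b) $G$ has a complete minor of order $\Omega\big(\phi(G)\sqrt{n/(\Delta\log(d+1))}\big)$.

When $\phi(G)\ge\zeta\Delta$ for a fixed $\zeta>0$, complete minors of order $\Omega_\zeta(\sqrt{n\Delta/\log\Delta})$ were obtained in [17], following Krivelevich and Nenadov [7]. Part (b) gives linear dependence on $\zeta$, and allows $\zeta$ to depend on $n$.

### Outline

We measure a path by the sum of its degrees, which bounds the damage caused by deleting it. A parameter $K$ records how far apart large sets can become after a few deletions. If $K$ is large, a thin slab between two distant sets yields a well-attached minor with degrees of order at least $K$ (Sections 5 and 6). We then repeatedly merge its branch sets in pairs, keeping a constant fraction of its edges (Section 7). The greater length of the paths is offset by the greater starting degree, so $K$ cancels. Finally we fill in the missing edges (Section 9).

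We use versions of several known techniques: building a minor inside a residual expander [13, 7], expander trimming [14], ball growing [9], and Lin's hitting-set argument [10].

## 2. Quoted results and first deductions

Besides Menger's theorem, Chernoff bounds and the Lovász Local Lemma, we use the following.

* **Kostochka, Thomason [6, 16].** $K_t$-minor-free graphs are $O(t\sqrt{\log t})$-degenerate.
* **Mader [11]** (see also [12, Section 3]). For an integer $j\ge2$, a graph of average degree at least $j$ has a minor with at most $j$ vertices and minimum degree at least $j/2$.
* **Nguyen [12, Theorem 3.1].** There is a constant $C$ such that, for $0<\zeta<1/3$ and every integer $t\ge2$, a graph of average degree at least $Ct\sqrt{\log(1/\zeta)}$ has a $t$-vertex minor with at most $\zeta\binom t2$ non-edges.
* **Confluent flows [1].** Consider a digraph with sinks and nonnegative node demands. Suppose all demands can be routed to the sinks with at most one unit of flow passing through or ending at each node. Then at least a third of the total demand can be routed under the same restriction so that all flow leaving any node uses a single arc.
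* **Fountoulakis, Kühn, Osthus [4].** For a large constant $C$ and $C/n\le p\le1/2$, with high probability the largest complete minor of $G(n,p)$ has order $O(n\sqrt{p/\log(np)})$.

**Theorem 3 implies Theorem 1.** Every induced subgraph with $n'\ge2$ vertices has $\phi\le A/\sqrt{n'}$. Here $A=O(\nabla(G)\sqrt\Delta)$ in case (a), and $A=O(t\sqrt{\Delta\log(d+1)})$ in case (b). Let $X$ attain $\phi(G)$, and order $X$ before its complement. Induction gives
$$\operatorname{cw}(G)\le 2A\sqrt{n-|X|}+A|X|/\sqrt n\le2A\sqrt n.\qquad\square$$

**Proof of Corollary 2.** The degeneracy is at most $\min(\Delta,O(t\sqrt{\log t}))$, so $\operatorname{cw}(G)=O(s)$. In an optimal ordering, let $B_v$ be the set of edges in the two cuts next to $v$. These sets form a path-decomposition of the line graph. If $v$ is the first vertex at which the cumulative weight exceeds $1/2$, then $B_v$ is the required separator.

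For the converse, take $n=\lfloor ct^2\log\Delta/\Delta\rfloor$ with $c$ a small constant, and $p=\Delta/(2n)$. By [4], $G(n,p)$ is $K_t$-minor-free with high probability. By Chernoff and union bounds, with high probability every cut with both sides of size at least $n/4$ has at least $\Delta n/20$ edges.

The expected number of edges at vertices of degree above $\Delta$ is at most $\Delta n e^{-\Omega(\Delta)}$. Delete these edges. With positive probability, every balanced edge separator of the remaining graph has size at least $\Delta n/40=\Omega(s)$. $\square$

## 3. Almost regular minors

An *$(\alpha,k)$-graph* is a nonempty graph with all degrees in $[\alpha k,k]$. An *$(\alpha,k)$-minor* is a minor that is such a graph. We write $N(\sigma)$ and $N[\sigma]$ for the open and closed neighbourhoods of a vertex set $\sigma$. Repeatedly deleting vertices of degree below $\alpha k$ shows the following.

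(∗) A graph with at most $q$ vertices, maximum degree at most $k$ and at least $2\alpha kq>0$ edges has an $(\alpha,k)$-subgraph with at least $\alpha q$ vertices.

**Lemma 4.** For every $\beta\in(0,1]$ there is $\alpha>0$ such that the following holds for all large $k$. Let $\sigma_1,\dots,\sigma_q$ be disjoint connected sets in a graph, let $N_i\subseteq N(\sigma_i)$, and let $D>0$. Suppose that $|N_i|\le D$ for all $i$, that each vertex lies in at most $D$ of the $N_i$, and that
$$\sum_i|N_i|\ge\beta qD,\qquad \Big|\bigcup_iN_i\Big|\le \frac{qD}{\beta k}.$$
Then there is an $(\alpha,k)$-minor with at least $\alpha q$ vertices in which each branch set consists of one $\sigma_i$ and at most one further vertex.

*Proof.* For $I\subseteq[q]$, call a pair $(i,u)$ with $u\in N_i$ *good* if $i\in I$ and $u\notin\bigcup_{j\in I}\sigma_j$. A uniformly random $I$ makes each pair good with probability at least $1/4$. Fix $I$ with at least $\beta qD/4$ good pairs.

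Put $h=\lfloor\beta^2k/16\rfloor$. We build a graph on $I$, at each step using one vertex $u$ and adding $h$ edges. An index is *available* if its degree is below $h$.

After $r\le\beta q/24$ steps, at most $2r$ indices are unavailable. So at least $\beta qD/4-3rD\ge\beta qD/8$ good pairs $(i,u)$ have $i$ available and $u$ unused. Some unused $u$ therefore forms good pairs with at least $2h$ available indices. Add $u$ to the branch set of one such index $i$, and join $i$ to $h$ of the others that are not yet its neighbours. Then $i$ becomes unavailable.

All degrees stay below $2h\le k$, and we obtain at least $\beta qh/24$ edges. Apply (∗). $\square$

Taking the $\sigma_i$ to be single vertices and $D=k$ gives the following special case.

**Re-rooting.** For every $\alpha>0$ there is $\alpha'>0$ such that the following holds for all large $k$. If $\Gamma$ is an $(\alpha,k)$-graph with $q$ vertices and $A$ is a set of at least $\alpha q$ of them, then $\Gamma$ has an $(\alpha',k)$-minor with at least $\alpha'q$ vertices, each of whose branch sets meets $A$.

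**Lemma 5.** For every $\alpha\in(0,1]$ there is $\alpha'>0$ such that the following holds for all large $k$. If $\Gamma$ is an $(\alpha,k)$-graph with $q$ vertices and $k\le R\le q$, then $\Gamma$ has an $(\alpha',k)$-minor with between $\alpha'R$ and $R$ vertices.

*Proof.* Put $\ell=\lceil q/R\rceil$ and $h=\alpha k/4$. We remove disjoint sets until more than $\alpha q/4$ vertices are gone. Until then at least $hq$ edges remain, so the remaining graph has a subgraph of minimum degree at least $h$.

Working in that subgraph, grow a connected set $\sigma$ from one vertex. At each step add a vertex of $N(\sigma)$ that has at least $h/2$ neighbours outside $N[\sigma]$. There are two outcomes.

1. The set $\sigma$ reaches size $\ell$. Then $|N(\sigma)|\ge\ell h/2-\ell\ge\ell h/4$. Remove $\sigma$.
2. The growth stops earlier. Then $N[\sigma]$ has at most $2\ell k$ vertices and induces minimum degree at least $h/2$. Remove $N[\sigma]$.

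Sets of one of the two types cover at least $\alpha q/8$ vertices.

If it is type 1, the number $q'$ of these sets satisfies $\alpha R/16\le q'\le R$ and $q\le8\ell q'/\alpha$. Apply Lemma 4 with $D=\ell k$ and $\beta=\alpha/16$.

If it is type 2, there are at least $\alpha R/(32k)$ such sets. Take $\lceil\alpha R/(32k)\rceil\le R/k$ of them, and apply Mader's theorem with $j=\lfloor h/2\rfloor$ in each. The disjoint union of the resulting minors is as required. $\square$

## 4. Stable sets

We now begin the proof of Theorem 3. Replace $G$ by an induced subgraph with at least one edge that maximises
$$T=\phi^2n/\Delta,$$
where $\phi$, $n$ and $\Delta$ are the expansion, order and maximum degree of that subgraph. We need a minor of density $\Omega(\sqrt T)$ and a complete minor of order $\Omega(\sqrt{T/\log(d+1)})$. We may assume that $T$ exceeds any fixed constant. Put
$$V=V(G),\qquad S=\phi n,\qquad\varepsilon=10^{-3},\qquad\text{so that}\quad \Delta/\phi=S/T.$$

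Let $\operatorname{vol}X$ be the sum of the degrees in $G$ of the vertices of $X$. Every degree is at least $\phi$, so $|X|\le\operatorname{vol}X/\phi$. Call $X$ *small* if $|X|\le3n/4$. We repeatedly use this consequence of expansion:
$$X\text{ small and }\partial X<S/4\quad\Longrightarrow\quad|X|\le\partial X/\phi.\tag{1}$$

A *boundary edge* of $W\subseteq V$ has an *inner end* in $W$ and an *outer end* outside $W$. A set *holds* a boundary edge if it contains its inner end. For $X\subseteq V\setminus W$, let $e(X,W)$ count the edges between $X$ and $W$, and let $\partial_WX$ count the edges leaving $X$ in $G-W$. Thus
$$\partial(W\cup X)=\partial W+\partial_WX-e(X,W).$$

A small set $W$ with $\partial W\le S/100$ is *$\lambda$-stable* if
$$e(X,W)\le\lambda\,\partial_WX\quad\text{for all small }X\subseteq V\setminus W.$$
In that case $\partial X\le(\lambda+1)\partial_WX$ for these $X$, and so $G-W$ is connected.

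We say *tight* for $1$-stable. A small set $W$ with $\partial W\le S/100$ is tight if no small superset has smaller boundary. Indeed, a violating $X$ would have $\partial X\le S/50$, so $W\cup X$ would be small by (1).

**Lemma 6 (deletion process).** Let $W_0$ be $\lambda$-stable, where $\lambda\ge1$, and let $\nu$ be a nonnegative weighting of $V$. Vertex sets are presented for deletion one at a time. Let $\omega$ be their total volume so far, and assume $\partial W_0+\nu(V)+\omega\le S/100$. Then we can maintain a growing small set $W$, containing $W_0$ and all deleted sets, such that:

1. $e(X,W)+\nu(X)\le2\lambda\,\partial_WX$ for all small $X\subseteq V\setminus W$;
2. $\partial W\le\partial W_0+\nu(V)+\omega$;
3. at most $\nu(V)+2\lambda\omega$ boundary edges of $W_0$ have both ends in $W$.

We call the edges in item 3 *dead*, and the other boundary edges of $W_0$ *live*.

*Proof.* Write $W=W_0\cup Z$ with $Z$ disjoint from $W_0$, starting with $Z=\emptyset$. Add each presented set to $W$. Whenever a small $X$ violates item 1, add $X$ to $Z$. This changes $\partial_{W_0}Z$ by
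$$\partial_WX-e(X,Z)\le\frac{e(X,W_0)+\nu(X)}{2\lambda}.$$
Hence at all times
$$\partial_{W_0}Z\le\omega+\frac{e(Z,W_0)+\nu(Z)}{2\lambda},$$
which gives item 2.

Each added set has at most $n/50$ vertices: a presented set has volume at most $S/100$, and a violating set has boundary at most $S/50$. So $W$ stays small, and (1) gives $|W|\le n/100$ after each addition.

Finally, $e(Z,W_0)\le\lambda\partial_{W_0}Z\le\lambda\omega+(e(Z,W_0)+\nu(V))/2$, which gives item 3. $\square$

For a $2$-stable $W$ and $u,v\notin W$, let $\rho_W(u,v)$ be the least volume of a $u$–$v$ path in $G-W$. This satisfies the triangle inequality, and $\rho_W(v,v)\le\Delta$. Distances to boundary edges are measured to their outer ends. The distance between two sets is the minimum over pairs.

Let $K$ be the least number with $K\ge\phi$ such that
$$\rho_W(X,Y)\le\frac{K\Delta}{\phi\,\theta^2}=\frac{KS}{T\theta^2}\tag{2}$$
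whenever $W$ is $2$-stable, $\theta>0$, and $X,Y$ are sets of at least $\theta S$ boundary edges of $W$ each.

## 5. Frames

This section shows how to enlarge branch sets so that they hold many boundary edges of a tight set.

Let $\mathcal U$ be a family of disjoint connected subsets of a set $U\subseteq V$. A *cover* is a small set $A\supseteq U$. We call $(U,\mathcal U)$ a *frame* if $|\mathcal U|\le\varepsilon S/\Delta$ and some cover has boundary at most $3\varepsilon S$.

The *exits* of a cover $A$ are those members of $\mathcal U$, and those vertices of $A\setminus U$, that have a neighbour outside $A$. Their number is $\operatorname{ex}(A)$. The *rank* of the frame is the minimum of $\operatorname{ex}(A)$, and covers attaining it are *optimal*. The rank is at most $\operatorname{ex}(U)\le|\mathcal U|$. The frame is *free* if its rank equals $|\mathcal U|$.

**Lemma 7.** Let $(U,\mathcal U)$ be a frame.

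(a) If it is free, then so is $(U,\mathcal U')$ for any family $\mathcal U'$ of disjoint connected subsets of $U$ that each contain a member of $\mathcal U$.

(b) If it has rank $r$, then $(U,\mathcal U')$ is free for some $\mathcal U'\subseteq\mathcal U$ of size $r$.

(c) If it is free and $\sigma\in\mathcal U$, then some $v\in N(\sigma)\setminus U$ can be added to $\sigma$ and $U$ so that every cover still has at least $|\mathcal U|$ exits.

(d) For every nonnegative integer $R\le\varepsilon S/\Delta$, there is a free frame consisting of $R$ single vertices.

*Proof.* Let $W$ be a cover with $\partial W\le3\varepsilon S$. An optimal cover $A$ satisfies $\partial(A\setminus W)\le\partial W+\Delta|\mathcal U|\le4\varepsilon S$, so $|A|\le7\varepsilon n$ by (1). Thus the union and intersection of optimal covers $A,A'$ are covers.

Each member or vertex is an exit of at most as many of $A\cap A'$, $A\cup A'$ as of $A$, $A'$. Summing, we see that $A\cap A'$ and $A\cup A'$ are optimal and that equality holds term by term. In particular, a common exit of $A$ and $A'$ is an exit of both $A\cap A'$ and $A\cup A'$.

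(a) Passing to $\mathcal U'$ lowers each $\operatorname{ex}(A)$ by at most $|\mathcal U|-|\mathcal U'|$.

(b) Suppose $|\mathcal U|>r$. Some member is an exit of no optimal cover, since otherwise all members are exits of the intersection of the optimal covers. Dropping that member preserves the rank. Repeat.

(c) The cover $U$ is optimal and has $\sigma$ as an exit. So $\sigma$ is an exit of the union $A^*$ of all optimal covers that have $\sigma$ as an exit. Choose $v\in N(\sigma)\setminus A^*$. Adding $v$ to $\sigma$ lowers $\operatorname{ex}(A)$, by one, only if both $\sigma$ and $v$ were exits of $A$. Such an $A$ was not optimal.

(d) Start with the empty frame. Repeatedly add, as a new member, a vertex outside the union of all optimal covers. Each addition increases the rank by one. $\square$

**Lemma 8.** Let $(U,\mathcal U)$ be a free frame with $R\ge1$ members and $\operatorname{vol}U\le\varepsilon S$. Then there is a tight set $W$ with $\partial W\le3\varepsilon S$ with the following property. The members of $\mathcal U$ extend to disjoint connected subsets of $W$, at least $R/6$ of which each hold at least $\varepsilon S/(12R)$ boundary edges of $W$.

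*Proof.* Put $\Lambda=\lfloor\varepsilon S/R\rfloor\ge\Delta$. We maintain a free frame, a tight cover $W$, and a family of edge-disjoint paths, one ending with each boundary edge of $W$. Each path starts in $U$ and has its interior in $W\setminus U$.

Initially $W$ is a cover of minimum boundary. Then $\partial W\le\varepsilon S$, and Menger's theorem supplies the paths.

While some member $\sigma$ starts fewer than $\Lambda$ paths, add a vertex $v$ to it by Lemma 7(c), and update as follows.

* If $v\in W$, shorten the paths through $v$ so that they start at $v$.
* If $v\notin W$, let $W'$ be a small superset of $W\cup\{v\}$ with minimum boundary. It is tight. Menger's theorem gives $\partial W'$ edge-disjoint paths from $W\cup\{v\}$ to $V\setminus W'$, with interiors in $W'\setminus(W\cup\{v\})$. Those that start in $W$ begin with a boundary edge of $W$. Extend them backwards along the old paths, and replace $W$ by $W'$.

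In both cases at most $\Delta$ paths start at $v$, and the number starting at any other vertex does not increase. Hence at all times
$$\partial W\le\varepsilon S+R(\Lambda+\Delta)\le3\varepsilon S.$$
The process ends because $U$ grows.

Now choose $\Lambda$ paths from each member, and reverse them. Form a digraph whose sinks are the members of $\mathcal U$. Its other nodes are the vertices of $W\setminus U$ and a separate source of demand $1/\Lambda$ for the outer end of each chosen path. The paths route total demand $R$, with at most one unit at each node.

The confluent flow theorem gives disjoint trees directed towards the sinks, each carrying at most one unit and together carrying at least $R/3$. At least $R/6$ of them carry at least $1/6$, and so contain at least $\Lambda/6\ge\varepsilon S/(12R)$ sources. Add to each member the vertices of $W\setminus U$ in its tree. $\square$

## 6. Large distances give dense frames

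**Proposition 9.** There is an absolute constant $\alpha_1>0$ such that, if $K$ is sufficiently large, some $k_1\ge\alpha_1K$ has the following property. For every $k\le k_1$ exceeding an absolute constant, there is a free frame $(U,\mathcal U)$ with $\operatorname{vol}U\le\varepsilon S$ whose members are the branch sets of an $(\alpha_1,k)$-minor, and
$$|\mathcal U|\ge\alpha_1\max(k_1,T/k_1).$$

*Proof.* **Step 1: a thin slab.** If $K=\phi$, put $W=\emptyset$, $B=V$ and $\theta=1$.

If $K>\phi$, choose $W,X,Y,\theta$ giving equality in (2). Since $\theta\le1/100$, the distance $\rho=\rho_W(X,Y)$ is at least $10^4\Delta$. Let $f(v)=\rho_W(X,v)$ on $V\setminus W$. This function changes by at most $\Delta$ along an edge.

The sets $\{r-3\Delta<f\le r+4\Delta\}$, for $r=7i\Delta$ and $1\le i\le\lceil\rho/(8\Delta)\rceil$, are disjoint. Let $B$ be a smallest one, and fix its $r$. Then $|B|\le8\Delta n/\rho$ and $\Delta\le r<\rho-\Delta$.

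In both cases $|B|\le8\theta^2S/K$. Put
$$F=\varepsilon\theta S,\qquad k_1=\frac{\varepsilon K}{8\theta},\qquad\text{so that}\quad|B|\le F/k_1.$$

**Step 2: one segment.** Suppose that $A\subseteq V\setminus W$ is small, that $\partial_WA\le F$, and that $\partial_W(A\cup Z)\ge\partial_WA$ for all $Z\subseteq V\setminus W$ with $|Z|\le n/2$. We claim that $G'=G-W-A$ contains a connected set $\sigma$ with
$$\operatorname{vol}\sigma\le2\Delta,\qquad|N_{G'}[\sigma]\cap B|\ge\Delta/72.\tag{3}$$

By stability $\partial A\le3F$, so $|A|\le3\varepsilon n$ and $G'$ has at least $n/2$ vertices. For $Z\subseteq V(G')$ with $|Z|\le n/2$, the hypothesis gives $e(Z,A)\le\partial_{W\cup A}Z$. Therefore
$$\partial Z\le3\partial_WZ\le6\partial_{W\cup A}Z.$$
So $\phi(G')\ge\phi/6$, and every vertex of $G'$ keeps at least a sixth of its degree.

If $K=\phi$, the maximality of $T$ shows that $G'$ has a vertex of degree at least $\Delta/72$. Take this vertex as $\sigma$.

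Suppose $K>\phi$. We first show that some $v\in V(G')$ has $r<f(v)\le r+\Delta$. The sets $\{f\le r\}$ and $\{f>r+\Delta\}$ have no edges between them, and they contain the outer ends of $X$ and of $Y$ respectively. One of them, say $Z$, has at most $n/2$ vertices. If no such $v$ existed, then
$$\theta S\le e(A\cup Z,W)\le2\partial_W(A\cup Z)\le2\partial_WA\le2\varepsilon\theta S,$$
a contradiction.

Since $G'$ is connected and $|B|<n/2$, there is a path in $G'$ from $v$ to a vertex outside $B$. Take one with fewest edges. Its volume is at least $3\Delta$. Let $\sigma$ be its shortest initial segment of volume at least $\Delta$, so that $\operatorname{vol}\sigma\le2\Delta$. Every vertex of $N_{G'}[\sigma]$ is within distance $3\Delta$ of $v$, and so lies in $B$. Every vertex of $G'$ has at most three neighbours on a shortest path, so $|N_{G'}[\sigma]|\ge\Delta/18$. This proves (3).

Taking $A=\emptyset$ shows that $\Delta/72\le|B|\le F/k_1$. As $k_1$ is large, the integer $q=\lfloor F/(4\Delta)\rfloor$ satisfies
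$$q\ge\frac F{8\Delta}\ge\frac{k_1}{576},\qquad qk_1\ge\frac{\varepsilon^2KS}{64\Delta}\ge\frac{\varepsilon^2T}{64},\qquad |B|\le\frac{8q\Delta}{k_1}.\tag{4}$$

**Step 3: many segments.** We choose disjoint connected sets $\sigma_1,\dots,\sigma_q\subseteq V\setminus W$ of volume at most $2\Delta$, and sets $N_i\subseteq N[\sigma_i]\cap B$ of size $\lceil\Delta/72\rceil$. Let $w(u)$ count the chosen sets $N_i$ that contain $u$. We maintain
$$w(Z)\le\partial_WZ\quad\text{for all small }Z\subseteq V\setminus W.\tag{5}$$

Suppose $j<q$ segments have been chosen. Among the small subsets of $V\setminus W$ containing them, let $A$ minimise
$$\partial_WA-w(A)-|A\cap B|.$$
Comparison with the union of the segments gives $\partial_WA\le3j\Delta+|B|\le F$, so $|A|\le3\varepsilon n$. For $Z\subseteq V\setminus W$ with $|Z|\le n/2$, minimality now gives
$$\partial_W(A\cup Z)-\partial_WA\ge w(Z\setminus A)+|(Z\setminus A)\cap B|\ge0.\tag{6}$$
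Step 2 supplies $\sigma_{j+1}$ and $N_{j+1}\subseteq B\setminus A$.

The new total weight is at most $F$. So (5) needs checking only when $\partial_WZ<F$, and then $|Z|\le3\varepsilon n$. Submodularity of $\partial_W$, together with (5) and (6) for the old weights, gives
$$\partial_WZ\ge\partial_W(Z\cap A)+\partial_W(Z\cup A)-\partial_WA\ge w(Z)+|Z\cap N_{j+1}|.$$
Thus (5) is preserved.

**Step 4: a free frame.** We have $\sum_i|N_i\setminus\sigma_i|\ge q\Delta/72-|B|\ge q\Delta/144$. By (4), Lemma 4 applies to the sets $N_i\setminus\sigma_i$ with $D=\Delta$ and $\beta=1/144$.

Let $\mathcal U$ be the resulting family of branch sets, and let $U$ be its union. Each member has volume at most $3\Delta$. Hence $\operatorname{vol}U\le\varepsilon S$, and $(U,\mathcal U)$ is a frame.

Let $A$ be a cover. Count the pairs $(i,u)$ with $u\in N_i$, over the segments used in $\mathcal U$. Those with $u\notin A$ give distinct edges leaving $A$. The others number at most $w(A\setminus W)\le\partial_W(A\setminus W)\le\partial A$. So
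$$|\mathcal U|\Delta/72\le2\,\partial A\le6\Delta\operatorname{ex}(A).$$
The rank is therefore at least $|\mathcal U|/432$.

Take a free subfamily of at least this size by Lemma 7(b), and re-root the minor at it. The result is free by Lemma 7(a) and has $\Omega(q)$ members. Now (4) completes the proof. $\square$

## 7. Merging branch sets

**Lemma 10.** Let $W$ be $2$-stable, and let $a>0$, $b,g\ge1$ and $0<\theta\le1$. Let $(E_x)_{x\in X}$ be sets of at least $a$ boundary edges of $W$ each. Suppose every edge lies in at most $b$ of them, and $a|X|\ge\theta bS$. Suppose also that each $x$ forbids at most $gb$ elements of $X$, where $gb\le|X|/12$.

Then there are $x,y\in X$ such that $x$ does not forbid $y$ and
$$\rho_W(E_x,E_y)\le\tau\log_2(64g/\theta),\qquad\text{where }\tau=\frac{144KS}{T\theta^2}.$$

*Proof.* Suppose not. By rounding $a$ up and shrinking the sets, we may assume $|E_x|=a$ for all $x$. Give each edge mass equal to the number of sets containing it. The total mass is $a|X|$. For every $x$, the edges within the stated distance of $E_x$ have total mass at most $gba\le a|X|/12$.

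Discard the edges of mass below $\theta b/4$. There are at most $S$ boundary edges, so this loses mass at most $a|X|/4$.

While some $E_x$ has at least $a/4$ remaining edges, proceed as follows. Let $B_i$ be the set of remaining edges within distance $i\tau$ of $E_x$. Since $\tau\ge\Delta$, the set $B_1$ has mass at least $\theta ab/16$. Hence, for some $1\le i\le\log_2(32g/\theta)$, the mass of $B_{i+1}$ is at most twice that of $B_i$. Declare $B_i$ a *cluster*, and remove $B_{i+1}$.

At the end, mass at most $a|X|/4$ remains. So the clusters have total mass at least $a|X|/4$. Each has mass at most $a|X|/12$, and any two are more than $\tau$ apart. Split them into two groups, each of mass at least $a|X|/12$. Each group has at least $\theta S/12$ edges, which contradicts (2). $\square$

**Proposition 11.** For every $\alpha\in(0,1]$ there are $\eta,c>0$ such that the following holds for all large $k$.

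Let $W_0$ be tight with $\partial W_0\le3\varepsilon S$. Suppose the deletion process, started at $W_0$ with $\lambda=1$ and $\nu=0$, has so far deleted volume at most $\eta S$. Suppose its current set $W$ contains the branch sets of an $(\alpha,k)$-minor $\Gamma$ with $R\le\eta T/K$ vertices, each holding at least $\alpha S/R$ boundary edges of $W_0$, live or dead.

Then some $2$-stable set $W_1$ with $\partial W_1\le4\varepsilon S$ contains the branch sets of a minor of density at least $c\sqrt{kR}$, each holding at least $cS/\sqrt{kR}$ boundary edges of $W_1$.

*Proof.* Put
$$p=\alpha^5/10^5,\qquad\xi=\alpha^3p/10^4,\qquad\delta=\alpha/400,\qquad b=2pk.$$
We continue the deletion process, and check below that the total deleted volume never exceeds $\xi S$. Thus $W$ remains $2$-stable with $\partial W\le4\varepsilon S$, and at most $2\xi S$ edges die.

For each vertex of $\Gamma$, designate $\Lambda=\lceil\alpha S/R\rceil$ of the edges that it holds. Then $\alpha S\le R\Lambda\le S$.

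**Main vertices and ports.** Declare each vertex of $\Gamma$ *main* independently with probability $p$. Call the others *ports*. The probability that the number of main neighbours of a given vertex lies outside $[\alpha b/4,b]$ is at most $2e^{-p\alpha k/8}$. Each such event depends on at most $k^2$ others, so by the Local Lemma we may avoid them all.

By double counting, the number $m$ of main vertices satisfies
$$\alpha pR/2\le m\le2pR/\alpha.$$
The main vertices induce a graph with maximum degree at most $b$ and at least $\alpha bm/8$ edges.

For a main vertex $v$, let $A_v$ be the set of designated edges of its adjacent ports. Put $a=\alpha k\Lambda/4$. Then $|A_v|\ge2a$, each edge lies in at most $b$ of the sets $A_v$, and
$$am/b\ge\alpha^3S/16.\tag{7}$$

We will perform fewer than $m$ merges, each consuming at most two ports. An edge of $A_v$ is *usable* if it is live and its port has not been consumed. Call $v$ *spoilt* if $A_v$ has fewer than $a$ usable edges, or if more than half of the designated edges of $v$ itself are dead. A spoilt vertex stays spoilt.

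At most $2m\Lambda+2\xi S\le5pS/\alpha$ edges become unusable. By (7), the number of spoilt vertices is always at most
$$\frac ba\cdot\frac{5pS}\alpha+\frac{4\xi S}\Lambda\le\frac{80p}{\alpha^4}m+\frac{8\xi}{\alpha^2p}m\le\frac{\alpha m}{64}.\tag{8}$$

**The phases.** We maintain disjoint *classes* of main vertices, initially singletons. Each class has a connected branch set in $W$ that contains the branch sets of its members. Two classes are *adjacent* if $\Gamma$ has an edge between them.

Let $J$ be the largest nonnegative integer with $48\cdot4^Jb\le\delta^2m$, or $J=0$ if there is none. In either case $2^J\ge\delta\sqrt{m/(192b)}$. For $0\le j<J$ put
$$\delta_j=\delta\,(2^{-j/4}+2^{j-J}),\qquad\text{so that}\quad\sum_j\delta_j\le8\delta.$$

At the start of phase $j$ all classes have size $s=2^j$, and we merge them in pairs. Two classes of size $s$ *conflict* if they are equal, are adjacent, or have more than $\delta_jsb$ common neighbours among the current classes.

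A class of size $s$ has degree at most $sb$, and its neighbours have degree at most $2sb$. So it conflicts with at most $1+sb+2sb/\delta_j\le4sb/\delta_j$ classes.

Let $X$ be the set of unspoilt vertices in classes of size $s$. While $|X|\ge\delta_jm$, apply Lemma 10 to the usable parts of the sets $A_v$ for $v\in X$. Each $v$ forbids the vertices whose classes conflict with its own. Use
$$g=4s^2/\delta_j,\qquad\theta=\delta_j\alpha^3/16.$$
The condition $a|X|\ge\theta bS$ follows from (7). The condition $gb\le|X|/12$ follows from $48s^2b\le\delta^24^{j-J}m\le\delta_j^2m$.

We obtain a path in $G-W$ joining usable edges that belong to two non-conflicting classes. Merge the two classes through this path and the one or two ports holding those edges. Consume these ports, and present the path to the deletion process.

When $|X|<\delta_jm$, discard all remaining classes of size $s$ and end the phase. After the last phase, discard every class in which more than half of the vertices are spoilt.

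**The cost.** We have $KS/T\le\eta S/R$ and $\delta_j\ge\delta2^{-j/4}$. So each path in phase $j$ has volume $O_\alpha\big(\eta\,(j+1)2^{j/2}S/R\big)$. There are at most $R/2^{j+1}$ such paths. Summing over $j$, the total deleted volume is $O_\alpha(\eta S)$. This is at most $\xi S$ when $\eta$ is small.

**The surviving edges.** A merge in phase $j$ loses at most $\delta_jsb$ edges of the class graph. All merges together therefore lose at most $\sum_j\delta_jbm/2\le4\delta bm$ edges.

By (8), the discarded classes contain at most $8\delta m+\alpha m/32$ main vertices, each accounting for at most $b$ edges. The total loss is at most $(12\delta+\alpha/32)bm\le\alpha bm/16$.

So at least $\alpha bm/16$ edges remain, on at most $m/2^J$ classes. The density is at least
$$\alpha b2^J/16=\Omega_\alpha(\sqrt{bm})=\Omega_\alpha(\sqrt{kR}).$$
Each surviving class holds at least $2^J\Lambda/4=\Omega_\alpha(S/\sqrt{kR})$ live edges. Take $W_1$ to be the final $W$. $\square$

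## 8. Dense minors

The next proposition proves Theorem 3(a).

**Proposition 12.** There is an absolute constant $c_1>0$ with the following property. Some $2$-stable set $W_1$ with $\partial W_1\le4\varepsilon S$ contains the branch sets of a minor of density at least $c_1\sqrt T$, each holding at least $c_1S/\sqrt T$ boundary edges of $W_1$.

*Proof.* Choose a large constant $K_0$, then a small constant $\gamma>0$, and assume that $T$ is large in terms of both.

**Case 1: $K>K_0$.** Take $k_1$ from Proposition 9, and put
$$k=\min(k_1,\sqrt{\gamma T}),\qquad R_0=\gamma T/k.$$
Then $k\le R_0\le\alpha_1\max(k_1,T/k_1)$.

Apply Lemma 5 to the minor from Proposition 9 to reduce its order to $\Theta(R_0)$, and to at most $R_0$. Its branch sets still form a free frame by Lemma 7(a). Apply Lemma 8, and re-root at the branch sets that hold many boundary edges.

We obtain a tight set $W_0$ with $\partial W_0\le3\varepsilon S$ that contains an $(\alpha,k)$-minor with $R\in[\alpha R_0,R_0]$ vertices, each holding at least $\alpha S/R$ boundary edges. Here $\alpha>0$ is absolute, and independent of $K_0$ and $\gamma$.

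If $k=\sqrt{\gamma T}$, then $R_0=k$ and this minor already suffices. Otherwise $k=k_1\ge\alpha_1K$, so $R\le\gamma T/(\alpha_1K)$. Proposition 11 applies when $\gamma$ is small, and $kR=\Theta(T)$.

**Case 2: $K\le K_0$.** Put $\alpha=\varepsilon/576$, and fix an integer $k$ large enough for Proposition 11. Let $R_0=\lfloor\gamma T\rfloor$ and $R=\lceil R_0/6\rceil$. Since $\phi\le K_0$, we have $R_0\Delta\le\gamma\phi S\le\varepsilon S$.

Lemmas 7(d) and 8 give a tight set $W_0$ with $\partial W_0\le3\varepsilon S$ that contains $R$ disjoint connected sets, each holding at least $\varepsilon S/(72R)$ boundary edges. Start the deletion process at $W_0$ with $\lambda=1$ and $\nu=0$. We build a graph of maximum degree at most $k$ on these sets.

Suppose this graph has fewer than $kR/4$ edges, and the deleted volume is at most $\varepsilon S/1200$. Then fewer than $R/2$ sets have degree $k$, and at most $R/4$ hold fewer than $a=\varepsilon S/(144R)$ live edges. Apply Lemma 10 to the live edges of the other sets, with $b=1$, $g=k$ and $\theta=\alpha$. Each set forbids itself and its neighbours.

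We obtain a path of volume $O(K_0S\log k/T)$ between two non-adjacent sets. Add it to one of them, record the new edge, and present the path to the deletion process.

Reaching $kR/4$ edges uses total volume $O(\gamma K_0k\log k)\,S$. For small $\gamma$ this is below both $\varepsilon S/1200$ and the bound $\eta S$ of Proposition 11.

By (∗) there is a $(1/8,k)$-subgraph with $R'\ge R/8$ vertices. Each holds at least $\alpha S/R'$ boundary edges of $W_0$, and $R'\le\gamma T\le\eta T/K$. Proposition 11 applies, and $kR'=\Theta(T)$. $\square$

## 9. Complete minors

Let $z=C_1(d+1)$, where $C_1$ is a large absolute constant. Degeneracy gives $\phi\le z$ and $\sum_v\deg(v)^2\le z\Delta n$. Put
$$L=z^2\Delta/\phi\ge\Delta,\qquad\nu(v)=\deg(v)^2/L.$$
Then $\nu(V)\le S/z$. Start the deletion process at the set $W_1$ of Proposition 12, with $\lambda=2$ and this $\nu$. We will delete total volume at most $S/z$, so Lemma 6 applies throughout.

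The next lemma is a degree-weighted variant of Lin's hitting theorem [10]. Its averaging step is a dual form of Lin's transport argument.

**Lemma 13.** At any stage, let $E_1,\dots,E_h$ be disjoint sets of $a\ge1$ boundary edges of $W$ each. Then some connected set in $G-W$ contains the outer end of an edge from every $E_i$ and has volume at most $19Lh\log_2(22S/(ha))$.

*Proof.* We first prove a concentration estimate. Let $f:V\setminus W\to\mathbb R$ satisfy $|f(u)-f(v)|\le\max(\deg u,\deg v)$ on edges, and let $M$ be a median value of $f$.

Put $\mu(X)=e(X,W)+\nu(X)$ for $X\subseteq V\setminus W$. The total mass is at most $S$. For $x\ge0$ the set $X_x=\{f>M+x\}$ is small, so Lemma 6 gives
$$8L\,\mu(X_{x+\Delta+8L})\le4\int_{x+\Delta}^{x+\Delta+8L}\partial_WX_y\,dy\le4\sum_{v\in X_x}\deg(v)^2\le4L\,\mu(X_x).$$
For the middle inequality, note that an edge $uv$ contributing to the integral has both ends in $X_x$, and contributes at most $\deg u+\deg v$.

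Thus $\mu(X_{x+9L})\le\mu(X_x)/2$. The same argument applies to $-f$. So at most $2S\cdot2^{-x/(9L)}$ boundary edges have $|f-M|>x$ at their outer end. Integrating this bound, the mean of $|f-M|$ over any $ja$ boundary edges is at most
$$\psi(j)=9L\log_2\frac{8S}{ja}.\tag{9}$$

For $I\subseteq[h]$, let $f_I(v)$ be the least volume of a connected set in $G-W$ that contains $v$ and an outer end from each $E_i$ with $i\in I$. This function satisfies the condition above. Let $M_j$ be the average of a median value of $f_I$ over all $I$ of size $j$. Then $M_0\le\Delta$.

For $j<h$, choose uniformly a set $I$ of size $j$, an index $i\notin I$, and an edge of $E_i$, with outer end $v$. Then $f_I(v)=f_{I\cup\{i\}}(v)$.

Conditioning on $I$, (9) shows that this quantity has expectation at most $M_j+\psi(h-j)$. Conditioning on $I\cup\{i\}$, it shows that the expectation is at least $M_{j+1}-\psi(j+1)$. Summing over $j$ and using $h!\ge(h/e)^h$, we get
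$$M_h\le\Delta+2\sum_{j=1}^h\psi(j)\le19Lh\log_2\frac{22S}{ha}.\qquad\square$$

**Proof of Theorem 3(b).** Let $t=\lfloor c_2\sqrt{T/\log z}\rfloor$, where $c_2\le1$ is a small absolute constant independent of $C_1$. We may assume $t\ge2$, since otherwise a single edge suffices.

Apply Nguyen's theorem with $\zeta=z^{-10}$ to the minor from Proposition 12. We obtain a $t$-vertex minor inside $W_1$ with at most $z^{-10}\binom t2$ non-edges. Each of its branch sets holds at least $2a_0$ boundary edges of $W_1$, where $a_0=c_1S/(2\sqrt T)$. Put $a=\lceil a_0\rceil$. For large $C_1$,
$$20S/z\le ta_0\le ta\le S.\tag{10}$$

Keep only the branch sets with at most $2z^{-10}t$ non-neighbours. There are at least $t/2$ of them. Call one *healthy* while it holds at least $a$ live edges.

Process the kept sets in turn. If the current set is healthy and has healthy non-neighbours among the kept sets, apply Lemma 13 to $a$ live edges from it and from each of these non-neighbours. Add the resulting connected set to the current branch set, and present it to the deletion process.

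Each application has $h\le4z^{-10}t$. The bound in Lemma 13 increases with $h$ for $ha\le S$. So by (10), each application uses volume $O(Lz^{-10}t\log z)$. Since $L=z^2S/T$ and $t^2\log z\le T$, the total volume is
$$O(Lz^{-10}t^2\log z)=O(z^{-8}S),$$
which is at most $S/z$, as promised.

By Lemma 6, at most $5S/z$ edges die. An unhealthy set has lost more than $a_0$ edges, so by (10) at most $t/4$ sets are unhealthy at the end. The other kept sets, at least $t/4$ in number, were healthy throughout and are now pairwise adjacent. They form a complete minor of order $\Omega(\sqrt{T/\log(d+1)})$. $\square$
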